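\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbb{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}

\begin{document}

\title{A short proof of the Kato--Sueur criterion for the inviscid limit of the compressible Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the vanishing viscosity limit for weak solutions of the compressible Navier--Stokes system in a bounded domain with an impermeable wall.

Under the no-slip condition, Sueur proved convergence to a smooth Euler flow provided that three quantities tend to zero in a layer whose width is proportional to the viscosity. We give a short proof, directly from the definition of a weak solution. It shows that one of the three assumptions is not needed.

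Under the Navier condition with vanishing friction, the same computation gives Sueur's convergence theorem in a few more lines.

In both cases the argument consists of pointwise inequalities and one application of Gronwall's lemma.
\end{abstract}

\section{Introduction}

A viscous fluid sticks to a wall, whereas an ideal fluid slides along it. Because of this mismatch, it is not known in general whether solutions of the Navier--Stokes equations approach those of the Euler equations as the viscosity $\eps$ tends to zero. For incompressible fluids, Kato \cite{Kato} showed that they do exactly when the energy dissipated within a distance of order $\eps$ from the wall tends to zero.

\medskip

Sueur \cite{Sueur} obtained a sufficient condition of this type for compressible fluids. His proof starts from the relative energy inequality of Feireisl, Jin and Novotn\'y \cite{FJN}, which belongs to the method of Dafermos \cite{Dafermos} and DiPerna \cite{DiPerna}. He inserts in it the Euler velocity minus a boundary corrector, establishes a list of bounds on the corrector, and estimates the resulting remainders one by one. Bardos and Nguyen \cite{BN} also start from \cite{FJN}, and reduce the problem to the vanishing of the stress at the wall. Their criterion omits one of Sueur's terms, but assumes in addition that the internal energy in the layer tends to zero. Wang and Zhu \cite{WZ} use a thicker layer to obtain conditions on the tangential or the normal velocity only. Relative energy with a corrector remains the method of recent extensions such as \cite{BNR}.

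Our purpose is to give a simpler proof of Sueur's no-slip theorem. The hypothesis we need is implied by his and by that of \cite{BN}. His theorem for the Navier condition follows from the same computation.

\medskip

Here is the idea. We leave the Euler solution uncorrected in the relative energy and in the test function for the continuity equation. Only the test function for the momentum equation is cut off near the wall. Outside the layer, the classical relative energy identity then holds pointwise. Inside the layer \emph{we use no cancellation}. Apart from the convective and viscous fluxes that appear in the hypothesis, every term there is at most a constant times one plus the relative energy density. The constant integrates to $O(\eps)$, and the rest goes into Gronwall's lemma. We therefore need neither the theorem of \cite{FJN}, nor integral estimates of a corrector, nor a priori bounds uniform in $\eps$, nor the inequalities of Korn and Hardy.

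Several ingredients are borrowed. The combination of the energy inequality with the two weak formulations is the one behind \cite{FJN}. Our cut-off velocity is Sueur's corrected velocity with a piecewise linear profile. He also observed that its divergence is bounded, and that the pressure can then be absorbed by Gronwall's lemma. Correcting only the momentum test function goes back to Kato; it is done in \cite{SW} for inhomogeneous incompressible fluids, and in \cite{BN} to estimate the wall stress. What we add is the pointwise treatment of the layer, which lets these ingredients be combined in a single inequality.

\subsection{The compressible Navier--Stokes system}

Let $\Omega\subset\R^3$ be a smooth bounded domain with outward unit normal $n$, and let $T>0$. For $\eps\in(0,1)$, the density $\rho\geq0$ and the velocity $u$ satisfy
\begin{equation*}
\partial_t\rho+\div(\rho u)=0,\qquad
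\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla p(\rho)=\eps\div\bS(\nabla u).
\end{equation*}
Here $p(\rho)=\rho^\gamma$ with $\gamma>1$ and, for constants $\mu>0$ and $\eta\geq0$,
\begin{equation*}
\bS(A)=\mu A^\circ+\eta(\tr A)\Id,\qquad A^\circ:=A+A^T-\tfrac23(\tr A)\Id .
\end{equation*}
The energy density is
\begin{equation*}
E:=\tfrac12\rho|u|^2+H(\rho),\qquad H(\rho):=\frac{\rho^\gamma}{\gamma-1}.
\end{equation*}
Initial data $(\rho_0,u_0)$ are always such that $0\leq\rho_0\in L^\gamma(\Omega)$ and $\rho_0|u_0|^2\in L^1(\Omega)$. We write
\begin{equation*}
D:=\partial_t+u\cdot\nabla,\qquad [f]_0^\tau:=f(\tau)-f(0),
\end{equation*}
where values at time $0$ are computed from the initial data.

Throughout, $(r,U)$ is a fixed smooth solution on $[0,T]\times\overline\Omega$, with $r>0$, of the Euler system
\begin{equation}\label{euler}
\partial_tr+\div(rU)=0,\quad
\partial_t(rU)+\div(rU\otimes U)+\nabla p(r)=0,\quad
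U\cdot n|_{\partial\Omega}=0 .
\end{equation}
Such solutions exist for a short time for smooth compatible data, see \cite{Schochet}. The distance between the two flows is measured by the relative energy
\begin{equation*}
\E(t):=\int_\Omega e(t,x)\,dx,\qquad e:=\tfrac12\rho|u-U|^2+H(\rho|r),
\end{equation*}
where $H(\rho|r):=H(\rho)-H(r)-H'(r)(\rho-r)\geq0$. The letter $C$ denotes constants which may depend on $\Omega$, $T$, $\gamma$, $\mu$, $\eta$, $(r,U)$ and the number $c$ introduced below, but not on $\eps$ or $(\rho,u)$.

\subsection{No-slip conditions}

We first impose $u=0$ on $\partial\Omega$.

\begin{Definition}\label{def}
A finite energy weak solution is a pair $(\rho,u)$ with $\rho\geq0$ and $u\in L^2(0,T;H^1_0(\Omega))$, such that $\rho$, $\rho u$ and $\rho|u|^2$ are weakly continuous on $[0,T]$ with values in $L^\gamma(\Omega)$, $L^{2\gamma/(\gamma+1)}(\Omega)$ and $L^1(\Omega)$ respectively, and such that
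\begin{align}
\Big[\int_\Omega\rho\psi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\rho\,D\psi,\label{mass}\\
\Big[\int_\Omega\rho u\cdot\phi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\Big(\rho u\cdot D\phi+p(\rho)\div\phi-\eps\,\bS(\nabla u):\nabla\phi\Big),\label{mom}\\
\Big[\int_\Omega E\Big]_0^\tau&\leq-\eps\int_0^\tau\!\!\int_\Omega\bS(\nabla u):\nabla u\label{energy}
\end{align}
for almost every $\tau\in(0,T)$, all $\psi\in C^\infty([0,T]\times\overline\Omega)$ and all $\phi\in C_c^\infty([0,T]\times\Omega;\R^3)$.
\end{Definition}

In \cite{Sueur}, \eqref{mass} and \eqref{mom} are written for $\tau=T$. The form above follows by cutting off the test functions in time. Weak solutions exist for $\gamma>3/2$ by \cite{Lions,FNP}, a fact which our proof does not use.

Set $d(x):=\dist(x,\partial\Omega)$ and $\Gamma_\delta:=\{x\in\Omega:\ d(x)<\delta\}$. Recall that $|\nabla d|=1$ almost everywhere and that $|\Gamma_\delta|\leq C\delta$.

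\begin{Theorem}\label{ThKato}
Fix $c>0$. For each $\eps\in(0,1)$, let $(\rho,u)=(\rho^\eps,u^\eps)$ be a finite energy weak solution with data $(\rho_0,u_0)=(\rho_0^\eps,u_0^\eps)$, and set
\begin{equation*}
K_\eps:=\int_0^T\!\!\int_{\Gamma_{c\eps}}\Big(\frac{\rho\,|u|\,|u\cdot\nabla d|}{\eps}+|\nabla u|\Big)\,dx\,dt .
\end{equation*}
Then
\begin{equation}\label{rate}
\sup_{t\in(0,T)}\E(t)\leq C\big(\E(0)+\eps+K_\eps\big).
\end{equation}
In particular, if $K_\eps\to0$ and
\begin{equation}\label{init}
\|\rho_0-r(0)\|_{L^\gamma(\Omega)}+\int_\Omega\rho_0|u_0-U(0)|^2\,dx\to0
\end{equation}
as $\eps\to0$, then
\begin{equation}\label{cv}
\sup_{t\in(0,T)}\Big(\|\rho-r\|_{L^\gamma(\Omega)}+\int_\Omega\rho|u-U|^2\,dx\Big)(t)\to0 .
\end{equation}
\end{Theorem}

Sueur's theorem \cite[Theorem 3]{Sueur} states that \eqref{cv} follows from \eqref{init} and
\begin{equation}\label{sueur}
\eps\int_0^T\!\!\int_{\Gamma_{c\eps}}\Big(\frac{\rho|u|^2}{d^2}+\frac{\rho^2(u\cdot n)^2}{d^2}+|\nabla u|^2\Big)\,dx\,dt\to0 .
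\end{equation}
It is contained in Theorem \ref{ThKato}. Indeed, $d<c\eps$ in the layer and $|\Gamma_{c\eps}|\leq C\eps$, so the Cauchy--Schwarz inequality gives
\begin{equation*}
K_\eps\leq c^2\eps\int_0^T\!\!\int_{\Gamma_{c\eps}}\frac{\rho|u|^2}{d^2}
+C\Big(\eps\int_0^T\!\!\int_{\Gamma_{c\eps}}|\nabla u|^2\Big)^{1/2}.
\end{equation*}

Thus the middle term of \eqref{sueur} can be deleted. It arises in \cite{Sueur} because putting a corrected velocity into the relative energy amounts to testing the continuity equation with its squared modulus, whose gradient has size $1/\eps$. The criterion of \cite[Theorem 1.8(ii)]{BN} replaces that term by the assumption $\int_0^T\!\int_{\Gamma_\eps}H(\rho)\to0$, which is not needed either. A condition on the product of the tangential and normal velocities appears, for incompressible fluids, in \cite{CEIV}. We do not decide whether the last term of \eqref{sueur} is sufficient by itself.

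\subsection{Navier conditions}

We now let the fluid slip, with a friction coefficient $\beta\geq0$:
\begin{equation*}
u\cdot n=0,\qquad \eps\,(\bS(\nabla u)n)_{\rm tan}+\beta u_{\rm tan}=0\qquad\text{on }\partial\Omega .
\end{equation*}

\begin{Definition}\label{defN}
Finite energy weak solutions are defined as in Definition \ref{def}, with three changes. The requirement $u\in L^2(0,T;H_0^1(\Omega))$ becomes $\nabla u\in L^2((0,T)\times\Omega)$. Every $\phi\in C^\infty([0,T]\times\overline\Omega;\R^3)$ with $\phi\cdot n=0$ on $\partial\Omega$ is admissible. The terms
\begin{equation*}
-\beta\int_0^\tau\!\!\int_{\partial\Omega}u\cdot\phi\qquad\text{and}\qquad-\beta\int_0^\tau\!\!\int_{\partial\Omega}|u|^2
\end{equation*}
are added to the right-hand sides of \eqref{mom} and \eqref{energy} respectively.
\end{Definition}

The next statement is \cite[Theorem 4]{Sueur}, with the rate made explicit.

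\begin{Theorem}\label{ThNavier}
For each $\eps\in(0,1)$, let $(\rho,u)=(\rho^\eps,u^\eps)$ be a weak solution in the sense of Definition \ref{defN}, with $\beta=\beta^\eps$. Then, with $C$ independent of $\beta$,
\begin{equation*}
\sup_{t\in(0,T)}\E(t)\leq C\big(\E(0)+\eps+\beta\big).
\end{equation*}
In particular, \eqref{init} and $\beta^\eps\to0$ imply \eqref{cv}.
\end{Theorem}

\section{Proof of Theorem \ref{ThKato}}

We record some pointwise facts about $e$, introduce the cut-off, and then prove \eqref{rate}.

\subsection{The relative energy}\label{SecRel}

Put
\begin{equation*}
w:=u-U,\qquad h:=H'(r),\qquad \psi:=h-\tfrac12|U|^2 .
\end{equation*}
Since $rh-H(r)=p(r)$, we have $H(\rho|r)=H(\rho)-h\rho+p(r)$, and hence
\begin{equation}\label{expand}
e=E-\rho\psi-\rho u\cdot U+p(r).
\end{equation}
The terms subtracted from $E$ are of lower order. Indeed $|u\cdot U|\leq\frac14|w|^2+2|U|^2$, and $H(\rho|r)$ grows faster than linearly in $\rho$, uniformly in $(t,x)$. Therefore
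\begin{equation}\label{lower}
\rho|\psi|+\rho|u\cdot U|\leq\tfrac14\rho|w|^2+C\rho\leq\tfrac12e+C .
\end{equation}
By \eqref{expand}, this gives
\begin{equation}\label{compare}
E\leq\tfrac32e+C,\qquad e\leq2E+C .
\end{equation}

Next, consider $|\rho-r|^\gamma$ and $H(\rho|r)$ as functions of $\rho\geq0$ and of $r$ in a compact subset of $(0,\infty)$. They are continuous, they vanish exactly when $\rho=r$, and their ratio tends uniformly to $\gamma-1$ as $\rho\to\infty$. So for any $\theta>0$ both are at most $\theta$ near the diagonal and they are comparable elsewhere:
\begin{equation*}
|\rho-r|^\gamma\leq\theta+C_\theta H(\rho|r),\qquad H(\rho|r)\leq\theta+C_\theta|\rho-r|^\gamma .
\end{equation*}
Integrating over $\Omega$, we see that \eqref{init} implies $\E(0)\to0$, and that $\sup\E\to0$ implies \eqref{cv}. Only \eqref{rate} remains to be proved.

\subsection{The cut-off}

Write $\Gamma:=\Gamma_{c\eps}$ and
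\begin{equation*}
\chi:=\min\Big(1,\frac d{c\eps}\Big),\qquad\text{so that}\qquad\nabla\chi=\frac{1_\Gamma}{c\eps}\nabla d\quad\text{a.e.}
\end{equation*}
We may take $\phi=\chi U$ in \eqref{mom}. Indeed, mollifying $(\chi-1/k)_+$ gives functions of $C_c^\infty(\Omega)$ which tend to $\chi$ uniformly and weakly-$*$ in $W^{1,\infty}$, and the coefficients in \eqref{mom} are integrable.

If $d$ is differentiable at $x$, then $\nabla d(x)=-n(y)$, where $y$ is the point of $\partial\Omega$ nearest to $x$. As $U(t,y)\cdot n(y)=0$, we get $|U\cdot\nabla d|\leq Cd$. Consequently
\begin{equation}\label{cut}
|\div(\chi U)|\leq C,\qquad|\nabla(\chi U)|\leq C/\eps .
\end{equation}

\subsection{Core of the proof}\label{SecCore}

The Euler system \eqref{euler} gives $\partial_tU+(U\cdot\nabla)U=-\nabla h$ and $\partial_tr+U\cdot\nabla r=-r\div U$. Since $D=\partial_t+U\cdot\nabla+w\cdot\nabla$, it follows that
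\begin{equation}\label{D}
DU=(w\cdot\nabla)U-\nabla h,\qquad Dh=w\cdot\nabla h-(\gamma-1)h\div U .
\end{equation}
Likewise $\partial_tp(r)+\div(p(r)U)=-(\gamma-1)p(r)\div U$, whence
\begin{equation}\label{pr}
\Big[\int_\Omega p(r)\Big]_0^\tau=-(\gamma-1)\int_0^\tau\!\!\int_\Omega p(r)\div U .
\end{equation}
Add \eqref{energy} and \eqref{pr}. Then subtract \eqref{mass}, with the function $\psi$ of Section \ref{SecRel}, and \eqref{mom}, with $\phi=\chi U$. By \eqref{expand}, the result is that for almost every $\tau$
\begin{equation}\label{main}
\Big[\E+\int_\Gamma(1-\chi)\rho u\cdot U\Big]_0^\tau\leq\int_0^\tau\!\!\int_\Omega(\eps V-R),
\end{equation}
where
\begin{align*}
V&:=\bS(\nabla u):\nabla(\chi U-u),\\
R&:=\rho\,D\psi+\rho u\cdot D(\chi U)+p(\rho)\div(\chi U)+(\gamma-1)p(r)\div U .
\end{align*}
We bound $\eps V-R$ pointwise. To handle $V$, note that the bilinear form $\bS(A):B=\frac\mu2A^\circ:B^\circ+\eta\tr A\tr B$ is symmetric and positive semidefinite.

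\medskip\noindent\emph{Outside the layer.} Here $\chi=1$ and $\nabla\chi=0$ almost everywhere. Using $D\psi=Dh-U\cdot DU$ and $p(\rho)=(\gamma-1)H(\rho)$, and then \eqref{D}, we find
\begin{align*}
R&=\rho\,Dh+\rho w\cdot DU+(\gamma-1)\big(H(\rho)+p(r)\big)\div U\\
&=\rho w\cdot(w\cdot\nabla)U+(\gamma-1)H(\rho|r)\div U .
\end{align*}
Hence $|R|\leq Ce$. Completing the square gives $V\leq\frac14\bS(\nabla U):\nabla U\leq C$. Thus
\begin{equation}\label{out}
\eps V-R\leq C(e+\eps)\qquad\text{in }\Omega\setminus\Gamma .
\end{equation}

\medskip\noindent\emph{Inside the layer.} We have $D(\chi U)=\chi DU+(u\cdot\nabla\chi)U$ and $|D\psi|+|DU|\leq C(1+|u|)$. Together with \eqref{cut}, this yields
\begin{align*}
|R|&\leq C\big(1+\rho+\rho|u|^2+\rho^\gamma\big)+\frac C\eps\,\rho\,|u|\,|u\cdot\nabla d|,\\
\eps V&\leq\eps\,\bS(\nabla u):\nabla(\chi U)\leq C|\nabla u| .
\end{align*}
The sum in parentheses is at most $C(1+E)$, hence at most $C(1+e)$ by \eqref{compare}. Thus
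\begin{equation}\label{in}
\eps V-R\leq C\Big(e+1+\frac{\rho\,|u|\,|u\cdot\nabla d|}\eps+|\nabla u|\Big)\qquad\text{in }\Gamma .
\end{equation}

\medskip\noindent\emph{Conclusion.} By \eqref{lower} and $|\Gamma|\leq C\eps$, the integral over $\Gamma$ on the left of \eqref{main} has absolute value at most $\frac12\E+C\eps$, both at time $\tau$ and at time $0$. Inserting \eqref{out} and \eqref{in} on the right, we obtain
\begin{equation*}
\tfrac12\E(\tau)\leq\tfrac32\E(0)+C(\eps+K_\eps)+C\int_0^\tau\E(t)\,dt .
\end{equation*}
The function $\E$ is in $L^\infty(0,T)$ by \eqref{energy} and \eqref{compare}, so Gronwall's lemma gives the bound in \eqref{rate} at almost every time. By \eqref{expand}, the weak continuity in Definition \ref{def} and the weak lower semicontinuity of the $L^\gamma$ norm, $\E$ is lower semicontinuous. The bound therefore holds at every time. \qed

\section{Proof of Theorem \ref{ThNavier}}

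The field $U$ is now admissible in the momentum equation, so we repeat Section \ref{SecCore} with $\chi\equiv1$ and $\Gamma=\emptyset$. The bound \eqref{out} holds in all of $\Omega$, and the right-hand side of \eqref{main} acquires the term
\begin{equation*}
\beta\int_0^\tau\!\!\int_{\partial\Omega}u\cdot(U-u)\leq\frac\beta4\int_0^T\!\!\int_{\partial\Omega}|U|^2\leq C\beta .
\end{equation*}
Hence $\E(\tau)\leq\E(0)+C(\eps+\beta)+C\int_0^\tau\E\,dt$ for almost every $\tau$. Gronwall's lemma and lower semicontinuity give the stated estimate, and Section \ref{SecRel} turns it into \eqref{cv}. \qed

\end{document}
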